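\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,bm,cite}
\usepackage[left=2cm,right=2cm,top=3cm,bottom=3cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\norm}[1]{\Vert #1\Vert}
\def\ve{\varepsilon}
\def\vphi{\varphi}
\def\R{\mathbb{R}}
\def\J{\mathbf{J}}
\def\n{\bm{n}}
\def\d{{\rm d}}
\def\ddt{\frac{\d}{\d t}}
\def\div{\mathrm{div}\,}
\def\pt{\partial_t}

\begin{document}

\title[Strict separation with degenerate mobility]{Strict separation for the unconstrained and the classical Cahn--Hilliard equations with degenerate mobility}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Cahn--Hilliard equation, degenerate mobility, logarithmic potential, strict separation, uniqueness, convergence to equilibrium.}

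\begin{abstract}
We consider the unconstrained Cahn--Hilliard system of Duda, Sarmiento and Fried with a singular potential in two and three dimensions. Conti, Galimberti, Gatti, Giorgini and Ricchi proved uniqueness, regularity and strict separation for positive mobilities. We prove these properties, globally in time, for mobilities which vanish at the pure phases, provided the initial datum does not touch the pure phases. For general data, separation occurs after a finite waiting time, which can be positive. We also show that the system approximates separated strong solutions of the Cahn--Hilliard equation to first order in the relaxation parameter, and that this order is optimal. Finally, for the classical Cahn--Hilliard equation with mobility $1-s^2$ and logarithmic potential, we prove that every Elliott--Garcke weak solution is strictly separated and strong after a finite time, and converges to a single equilibrium.
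\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Phase separation of a binary mixture in a bounded domain $\Omega\subset\R^d$, $d=2,3$, is described by the Cahn--Hilliard equation \cite{CH}
\begin{equation}\label{CH}
\pt\vphi=\div(b(\vphi)\nabla\mu),\qquad \mu=-\Delta\vphi+\Psi'(\vphi)\qquad\text{in }\Omega\times(0,\infty),
\end{equation}
together with the conditions
\begin{equation}\label{bc}
\partial_{\n}\vphi=b(\vphi)\partial_{\n}\mu=0\quad\text{on }\partial\Omega\times(0,\infty),\qquad\vphi(0)=\vphi_0\quad\text{in }\Omega.
\end{equation}
The phase field $\vphi$ ranges between the pure phases $\pm1$, and $\mu$ is the chemical potential. The model case is that of the Flory--Huggins potential and the degenerate mobility
\begin{equation}\label{FH}
\Psi(s)=\frac\theta2\big((1+s)\ln(1+s)+(1-s)\ln(1-s)\big)-\frac{\theta_0}2s^2,\qquad b(s)=1-s^2,
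\end{equation}
where $0<\theta<\theta_0$. In the theory of Duda, Sarmiento and Fried \cite{DSF}, the concentration $w$ is not constrained to coincide with the phase field. Their model depends on a parameter $\ve>0$ and can be written as
\begin{equation}\label{CHe}
\pt w=\div(b(\vphi)\nabla\mu),\qquad w=\vphi+\ve\mu,\qquad\mu=-\Delta\vphi+\Psi'(\vphi),
\end{equation}
again subject to \eqref{bc}. For both systems, a central question is whether $\vphi$ is \emph{strictly separated}, that is, whether $|\vphi|\le1-\delta$ for some $\delta>0$.

For constant mobility, \eqref{CHe} and its limit as $\ve\to0$ were analyzed in \cite{Mir} with a polynomial potential and in \cite{CGM} with a singular one. Our starting point is the recent work of Conti, Galimberti, Gatti, Giorgini and Ricchi \cite{CGGGR}. When $b$ is bounded away from zero, their Theorem 2.1 provides existence, uniqueness, strict separation and strong regularity. In two dimensions they also bound the distance to the solution of \eqref{CH} by $C\sqrt\ve$ in $L^\infty(0,T;(H^1(\Omega))')\cap L^2(0,T;H^1(\Omega))$. For degenerate mobility, they construct weak solutions with $|\vphi|<1$ almost everywhere and prove subsequential convergence as $\ve\to0$. Uniqueness, strict separation and strong regularity are not obtained in that case.

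The theory of \eqref{CH} has a similar gap. Convergence to a single equilibrium is known for constant mobility \cite{AW} and for non-degenerate mobility \cite{CGGG,GP}. For degenerate mobility, weak solutions were constructed by Elliott and Garcke \cite{EG}. Their uniqueness, regularity and long-time behavior are listed as open problems in \cite{CGR}.

This paper contains three contributions.

\medskip
\textbf{The unconstrained system.} We remove the lower bound on the mobility from the well-posedness theory of \eqref{CHe}. For the Flory--Huggins potential, any $b\in C([-1,1])\cap C^1(-1,1)$ which is positive in $(-1,1)$ is allowed. If $\max|\vphi_0|<1$, the weak solution is unique, strictly separated on $[0,\infty)$, and strong for positive times. An arbitrary weak solution is strictly separated and strong after a finite time $T_*$. We exhibit smooth data for which $T_*>0$, so the instantaneous separation of \cite{CGGGR} is false for degenerate mobility.

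The proof has two parts. First, we estimate $w$ in $L^p(\Omega)$ without using ellipticity, keeping track of the growth in $p$. This prevents a separated solution from reaching $\pm1$ in finite time. Second, we show that a function which is bounded in $H^2(\Omega)$, has mean value away from $\pm1$, and has a small flux $b(\vphi)\nabla\mu$ is separated (Lemma \ref{small-flux}). The flux is square integrable in time, so this happens at least once in every sufficiently long time interval. Separation at times of small dissipation was used for non-degenerate mobility in \cite{GP}. Here the difficulty is that a small flux gives no control of $\nabla\mu$ near the pure phases.

\medskip
\textbf{Rate of convergence.} We prove an error bound $C\ve$ in $L^\infty(0,T;H^1(\Omega))\cap L^2(0,T;H^3(\Omega))$ and a matching lower bound. The estimate holds as long as \eqref{CH} has a separated strong solution, also in three dimensions and for degenerate mobility. In the two-dimensional setting of \cite{CGGGR}, with the Flory--Huggins potential, $T$ is arbitrary. The proof adapts the relative energy of Brunk, Egger, Habrich and Luk\'a\v cov\'a-Medvi\v dov\'a \cite{BEHL}.

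\medskip
\textbf{The classical equation.} Lemma \ref{small-flux} does not involve $\ve$. We use it to show that, in the case \eqref{FH}, every Elliott--Garcke solution of \eqref{CH} is eventually separated and strong, and converges to an equilibrium. As in Leray's argument for the Navier--Stokes equations, this requires a weak-strong uniqueness principle, which we obtain from a relative entropy. The closest principle we know of is due to Huo, J\"ungel and Tzavaras \cite{HJT}. It concerns Maxwell--Stefan--Cahn--Hilliard systems and assumes energy and entropy inequalities. We assume neither, which allows us to restart a weak solution at a later time. Eventual positivity and waiting times have known analogues for the thin-film equation; see \cite{BBD,BP} and \cite{DGG}, respectively.

\medskip
We do not prove uniqueness for \eqref{CHe} when the datum touches the pure phases. For \eqref{CH}, unconditional uniqueness and regularity at intermediate times also remain open.

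\section{Main results}

\subsection*{Assumptions} The following hypotheses are in force throughout. The first three are those of \cite{CGGGR}.

\medskip\noindent
[H1] $\Omega\subset\R^d$, $d=2,3$, is a bounded connected open set of class $C^3$.

\medskip\noindent
[H2] $\Psi(s)=F(s)-\frac{\theta_0}2s^2$, where $F\in C([-1,1])\cap C^2(-1,1)$, $F(0)=F'(0)=0$, $F'(s)\to\pm\infty$ as $s\to\pm1$, and $F''\ge\theta$ for some $\theta\in(0,\theta_0)$.

\medskip\noindent
[H3] $0<\ve<\ve_0$, where $c_0:=1-\ve_0\theta_0>0$.

\medskip\noindent
[H4] $b\in C([-1,1])\cap C^1(-1,1)$ is positive in $(-1,1)$, and \emph{at least one} of the following holds:
\[
\text{(a)}\quad b'\text{ is bounded};\qquad\qquad\text{(b)}\quad\lim_{|s|\to1}\frac{|F'(s)|^2}{|\ln(1-|s|)|}=\infty.
\]

Condition (a) covers the degenerate mobilities of \cite{CGGGR}, while (b) holds for the Flory--Huggins potential. We set $b_M=\max b$ and $H^2_N=\{u\in H^2(\Omega):\partial_{\n}u=0\}\subset C(\overline\Omega)$.

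For $u\in H^2_N$ with $|u|\le1$, the set $P_u=\{x\in\Omega:|u(x)|<1\}$ is open, and
\[
\mu[u]:=-\Delta u+\Psi'(u)\in L^2_{\rm loc}(P_u).
\]
A field $\J\in L^2(\Omega;\R^d)$ is a \emph{flux} of $u$ if $\nabla\mu[u]=\J/b(u)$ in the sense of distributions in $P_u$. We call $u$ \emph{admissible} if $|u|<1$ a.e.\ and $\mu[u]\in L^2(\Omega)$, and \emph{separated} if $\max_{\overline\Omega}|u|<1$. An \emph{equilibrium} is a separated function with constant $\mu[u]$. The energies are
\[
E(u)=\int_\Omega\frac12|\nabla u|^2+\Psi(u)\,\d x,\qquad E_\ve(u)=E(u)+\frac\ve2\norm{\mu[u]}^2,
\]
where $\norm\cdot$ is the norm of $L^2(\Omega)$. Further notation is given in Section \ref{S-setting}.

\subsection*{The unconstrained system}

\begin{definition}\label{def-weak}
Let $\vphi_0$ be admissible and $\mu_0=\mu[\vphi_0]$. A weak solution to \eqref{CHe}, \eqref{bc} is a pair
\[
\vphi\in L^\infty(0,\infty;H^2_N),\qquad\J\in L^2(\Omega\times(0,\infty);\R^d)
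\]
with the following properties. For a.e.\ $t$, the function $\vphi(t)$ is admissible and $\J(t)$ is a flux of $\vphi(t)$. Moreover, $\mu=\mu[\vphi]\in L^\infty(0,\infty;L^2(\Omega))$, and $w=\vphi+\ve\mu$ satisfies $\pt w\in L^2(0,\infty;(H^1(\Omega))')$, $w(0)=\vphi_0+\ve\mu_0$ and
\begin{equation}\label{weak}
\langle\pt w,v\rangle+(\J,\nabla v)=0\qquad\forall\,v\in H^1(\Omega),\ \text{a.e.\ in }(0,\infty).
\end{equation}
The size of the solution is $\norm\mu_{L^\infty(0,\infty;L^2(\Omega))}+\norm\J_{L^2(\Omega\times(0,\infty))}$.
\end{definition}

The solutions constructed in \cite[Theorems 2.1 and 2.4]{CGGGR} belong to this class and satisfy \eqref{energy} below. In the degenerate case, the flux condition follows by testing their identity for $\J$ with $\bm\zeta/b(\vphi)$, where $\bm\zeta\in C_c^\infty(P_{\vphi(t)};\R^d)$.

\begin{theorem}\label{th-main}
Let $\ve\in(0,\ve_0)$ be fixed and let $\vphi_0$ be admissible.
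\begin{itemize}
\item[(A)] \textbf{Existence.} There is a weak solution such that
\begin{equation}\label{energy}
E_\ve(\vphi(t))+\frac1{b_M}\int_0^t\norm\J^2\,\d s\le E_\ve(\vphi_0)\qquad\forall\,t\ge0.
\end{equation}

\item[(B)] \textbf{Strict separation.} For every $R>0$ there are $T_R,\delta_R>0$ such that every weak solution of size at most $R$ satisfies
\[
|\vphi|\le1-\delta_R\quad\text{in }\overline\Omega\times[T_R,\infty).
\]
If, in addition, $|\vphi(t_0)|\le1-\delta_0$ for some $t_0\ge0$ and $\delta_0>0$, then there is $\delta=\delta(\delta_0,R)>0$ such that
\[
|\vphi|\le1-\delta\quad\text{in }\overline\Omega\times[t_0,\infty).
\]
In particular, $T_*:=\inf\{t\ge0:\vphi(t)\text{ is separated}\}$ is finite, and $\vphi$ is strictly separated on $[\tau,\infty)$ for every $\tau>T_*$.

\item[(C)] \textbf{Uniqueness and regularity.} If $\vphi_0$ is separated, the weak solution is unique and $T_*=0$. For any weak solution and any $\tau>T_*$,
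\begin{equation}\label{strong}
\begin{aligned}
&\vphi\in L^\infty(\tau,\infty;W^{2,6}(\Omega)),\qquad\pt\vphi\in L^\infty(\tau,\infty;H^1(\Omega)),\\
&\mu\in L^\infty(\tau,\infty;H^1(\Omega))\cap L^2_{\rm uloc}([\tau,\infty);H^2_N),\qquad\pt\mu\in L^2_{\rm uloc}([\tau,\infty);L^2(\Omega)).
\end{aligned}
\end{equation}
One can take $\tau=0$ if $\vphi_0$ is separated and $\mu_0\in H^1(\Omega)$.

\item[(D)] \textbf{Convergence to equilibrium.} If $F$ is real analytic in $(-1,1)$, every weak solution converges in $H^2(\Omega)$ to an equilibrium as $t\to\infty$.
\end{itemize}
\end{theorem}

The constants in (B) may depend on $\ve$. The next result shows that the waiting time $T_*$ cannot be removed.

\begin{theorem}\label{th-wait}
Let $\Psi$ and $b$ be given by \eqref{FH}, and let $\vphi_0$ be admissible. Suppose that, near some $x_0\in\Omega$, $\Delta\vphi_0$ is bounded and $1-\vphi_0(x)\le|x-x_0|^\alpha$ with $\alpha>2$. Then $T_*>0$ for every weak solution satisfying \eqref{energy}.
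\end{theorem}

An example is a smooth $\vphi_0$ which equals $1-|x-x_0|^4$ near $x_0$, takes values in $(-1,1)$ away from $x_0$, and is constant near $\partial\Omega$. In this case $\mu_0\in L^p(\Omega)$ for every $p<\infty$.

\subsection*{Rate of convergence}

\begin{definition}\label{def-strong}
A separated strong solution to \eqref{CH}, \eqref{bc} on $[0,T]$ is a function
\[
\psi\in L^\infty(0,T;H^2_N)\cap H^1(0,T;H^1(\Omega)),\qquad\max_{\overline\Omega\times[0,T]}|\psi|<1,
\]
such that $\nu:=\mu[\psi]\in L^\infty(0,T;H^1(\Omega))\cap L^2(0,T;H^2_N)$, $\pt\psi=\div(b(\psi)\nabla\nu)$ a.e., and $\psi(0)=\vphi_0$.
\end{definition}

The equation for $\nu$ then gives $\psi\in L^\infty(0,T;H^3(\Omega))$ and $\pt\nu\in L^2(0,T;(H^1(\Omega))')$. In particular, $\nabla\psi$ is bounded.

\begin{theorem}\label{th-rate}
Let $\vphi_0$ be separated with $\mu_0\in H^1(\Omega)$. Let $\vphi^\ve$ be the corresponding solution to \eqref{CHe}, with chemical potential $\mu^\ve$.
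\begin{itemize}
\item[(A)] Problem \eqref{CH}, \eqref{bc} has a separated strong solution on some interval $[0,T]$. Every $T>0$ is allowed if $d=2$, $b\in C^1([-1,1])$ is positive on $[-1,1]$, and {\rm[H4](b)} holds.

\item[(B)] Let $F\in C^3(-1,1)$ and let $\psi$ be a separated strong solution on any interval $[0,T]$. Then, for all sufficiently small $\ve$ and with $C$ independent of $\ve$,
\[
\norm{\vphi^\ve-\psi}_{L^\infty(0,T;H^1(\Omega))}+\norm{\vphi^\ve-\psi}_{L^2(0,T;H^3(\Omega))}+\norm{\mu^\ve-\nu}_{L^2(0,T;H^1(\Omega))}\le C\ve.
\]

\item[(C)] In the setting of {\rm(B)}, either $\pt\nu\equiv0$, in which case $\vphi^\ve=\psi$ on $[0,T]$ for small $\ve$, or
\[
\liminf_{\ve\to0}\ \ve^{-1}\norm{\vphi^\ve-\psi}_{L^2(0,T;(H^1(\Omega))')}>0.
\]
\end{itemize}
\end{theorem}

\subsection*{The classical equation} In this part we assume that
\begin{equation}\label{compat}
F\in C^4(-1,1),\qquad b=\frac\theta{F''}\in C^1([-1,1]),\qquad b(\pm1)=0.
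\end{equation}
This includes \eqref{FH}. We use the notion of solution of \cite{EG}, in the global form given in \cite[Definition 2.5]{CGGGR}.

\begin{definition}\label{def-EG}
Let $\vphi_0\in H^1(\Omega)$ satisfy $|\vphi_0|\le1$ and $|\overline{\vphi_0}|<1$. An Elliott--Garcke solution to \eqref{CH}, \eqref{bc} is a pair
\[
\vphi\in L^\infty(0,\infty;H^1(\Omega))\cap L^2_{\rm uloc}([0,\infty);H^2_N),\qquad\J\in L^2(\Omega\times(0,\infty);\R^d)
\]
such that $|\vphi|\le1$, $\pt\vphi\in L^2(0,\infty;(H^1(\Omega))')$, $\vphi(0)=\vphi_0$ and, for a.e.\ $t>0$,
\begin{align}
\langle\pt\vphi,v\rangle+(\J,\nabla v)&=0,\label{EG1}\\
(\J,\bm\xi)&=\big(\Delta\vphi,\div(b(\vphi)\bm\xi)\big)+\big((\theta-\theta_0b(\vphi))\nabla\vphi,\bm\xi\big)\label{EG2}
\end{align}
for all $v\in H^1(\Omega)$ and all $\bm\xi\in H^1(\Omega;\R^d)$ with $\bm\xi\cdot\n=0$ on $\partial\Omega$.
\end{definition}

In \cite{EG,CGGGR}, identity \eqref{EG2} is integrated in time and $\bm\xi$ is bounded. This implies the form above. Indeed, both sides are continuous in $\bm\xi\in H^1(\Omega;\R^d)$ when $\vphi(t)\in H^2(\Omega)$, and truncation of $|\bm\xi|$ provides a countable dense set of bounded tangential fields.

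\begin{theorem}\label{th-CH}
Assume \eqref{compat}, and let $(\vphi,\J)$ be any Elliott--Garcke solution.
\begin{itemize}
\item[(A)] \textbf{Weak-strong uniqueness.} If $\psi$ is a separated strong solution on $[0,T]$ with the same initial datum, then $\vphi=\psi$ on $[0,T]$.

\item[(B)] \textbf{Eventual separation and regularity.} There are $T_0\ge0$ and $\delta>0$ such that
\[
|\vphi|\le1-\delta\quad\text{in }\overline\Omega\times[T_0,\infty).
\]
The number $\delta$ depends only on $\Omega$, $\Psi$, $b$ and $\overline{\vphi_0}$. Moreover, $\vphi$ is a separated strong solution on every compact subinterval of $[T_0,\infty)$, and $\mu[\vphi]\in L^\infty(T_0,\infty;H^1(\Omega))$.

\item[(C)] \textbf{Convergence to equilibrium.} If $F$ is real analytic in $(-1,1)$, then $\vphi(t)$ converges in $H^2(\Omega)$ to an equilibrium as $t\to\infty$.
\end{itemize}
\end{theorem}

In particular, under \eqref{compat}, this theorem applies to all the limits as $\ve\to0$ found in \cite[Theorem 2.7]{CGGGR}.

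\section{Mathematical setting}\label{S-setting}

\subsection{Notation and function spaces}
From now on we omit $\Omega$ from the function spaces. We write $\norm\cdot_p$ for the norm of $L^p$, $(\cdot,\cdot)$ for the product of $L^2$, $\langle\cdot,\cdot\rangle$ for the duality between $(H^1)'$ and $H^1$, and $\overline u$ for the mean value of $u$. A function lies in $L^2_{\rm uloc}$ if its $L^2$ norms on time intervals of unit length are bounded.

We use the standard $H^2$, $W^{2,6}$ and $H^3$ estimates for the Neumann Laplacian, and Agmon's inequality
\begin{equation}\label{agmon}
\norm u_\infty\le C\norm u_{H^1}^{1/2}\norm u_{H^2}^{1/2}.
\end{equation}
We also recall that, for $u\in H^2$, both $\nabla u$ and $D^2u$ vanish a.e.\ on each level set of $u$.

\subsection{Analytic tools}
We need the following results for non-degenerate mobility.

\begin{theorem}[{\cite[Theorems 2.1 and 6.1]{CGGGR}}]\label{known}
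Assume {\rm[H1]--[H3]}. Let $b\in C([-1,1])$ be positive on $[-1,1]$, and let $\vphi_0$ be admissible.
\begin{itemize}
\item[(i)] There is a weak solution with $\pt\vphi\in L^2(0,\infty;H^1)$ and $\mu\in L^2_{\rm uloc}([0,\infty);H^1)$. It satisfies
\[
E_\ve(\vphi(t))+\int_0^t\!\!\int_\Omega b(\vphi)|\nabla\mu|^2\,\d x\,\d s=E_\ve(\vphi_0)\qquad\forall\,t\ge0.
\]
\item[(ii)] If $b\in C^1([-1,1])$, the solution is unique in this class. If also $\mu_0\in H^1$, then \eqref{strong} holds with $\tau=0$.
\item[(iii)] If $d=2$, $b\in C^1([-1,1])$ and $\mu_0\in H^1$, then $\norm\mu_{L^\infty(0,\infty;H^1)}$ is bounded uniformly for small $\ve$.
\end{itemize}
\end{theorem}

The next lemma is the classical De Giorgi bound; see \cite{DiB}. The iteration is carried out for Neumann conditions in the proof of \cite[Theorem 4.1(C)]{CGGGR}.

\begin{lemma}\label{DG}
Let $a$ be measurable with $0<a_0\le a\le a_1$, and let $\mathbf f\in L^\infty(0,T;L^6)$. Suppose that $z\in L^2(0,T;H^1)\cap H^1(0,T;(H^1)')$ satisfies $\langle\pt z,v\rangle+(a\nabla z,\nabla v)=(\mathbf f,\nabla v)$ for all $v\in H^1$, a.e.\ in time. Then, for $0<\tau<T$, the norm $\norm z_{L^\infty(\Omega\times(\tau,T))}$ is bounded in terms of $\Omega,a_0,a_1,\tau,T$, $\norm{\mathbf f}_{L^\infty(0,T;L^6)}$ and $\norm z_{L^\infty(0,T;L^2)}$.
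\end{lemma}

Finally, we state a special case of the abstract \L ojasiewicz--Simon inequality in \cite{FM}.

\begin{lemma}\label{LS}
Let $X\subset Y$ be Hilbert spaces with dense and continuous embedding, and let $\mathcal E$ be a $C^2$ functional on an open set $\mathcal U\subset X$. Suppose that $\mathcal E'(u)v=(\mathcal M(u),v)_Y$, where $\mathcal M:\mathcal U\to Y$ is real analytic. If $\mathcal M(u_*)=0$ and $\mathcal M'(u_*):X\to Y$ is Fredholm of index zero, there are $C>0$ and $\gamma\in(0,\frac12]$ such that
\[
|\mathcal E(u)-\mathcal E(u_*)|^{1-\gamma}\le C\norm{\mathcal M(u)}_Y
\]
for all $u$ in a neighborhood of $u_*$ in $X$.
\end{lemma}

\subsection{Elliptic problems}
The following facts are essentially known. Part (iii) is a version of the elliptic argument used for separation in two dimensions; compare \cite{HW,GalP}.

\begin{lemma}\label{ell}
Let $u,u_1,u_2$ be admissible.
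\begin{itemize}
\item[(i)] $\norm{F'(u)}_p+\norm{\Delta u}_p\le C(1+\norm{\mu[u]}_p)$ for $2\le p\le\infty$, with $C$ independent of $p$.
\item[(ii)] If $w_i=u_i+\ve\mu[u_i]$, then $(w_1-w_2,u_1-u_2)\ge\ve\norm{\nabla(u_1-u_2)}^2+c_0\norm{u_1-u_2}^2$.
\item[(iii)] If {\rm[H4](b)} holds and $\norm{\mu[u]}_p\le L\sqrt p$ for all $p\in[2,\infty)$, then $|u|\le1-\delta$ with $\delta=\delta(L)>0$.
\item[(iv)] If $u$ is separated and $\norm{\nabla\mu[u]}\le\Lambda$, then $\norm u_{H^2}\le K(\Lambda)$, where $K(\Lambda)$ depends only on $\Lambda$, $\Omega$ and $\theta_0$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) Let $u_k$ be the truncation of $u$ at $\pm k$, with $k<1$. Testing $-\Delta u+F'(u)=\mu[u]+\theta_0u$ by $|F'(u_k)|^{p-2}F'(u_k)$ gives $\norm{F'(u_k)}_p\le\norm{\mu[u]+\theta_0u}_p$. We let $k\to1$ and, for the endpoint case, $p\to\infty$. The equation then bounds $\Delta u$.

(ii) This follows from the monotonicity of $F'$ and [H3].

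(iii) By (i), $u$ is bounded in $W^{2,6}$, so its Lipschitz constant is bounded in terms of $L$. If $\max u\ge1-\delta$ with $\delta$ small, then $u\ge1-2\delta$ on a set of measure at least $c\delta^d$. Hence $F'(1-2\delta)(c\delta^d)^{1/p}\le C\sqrt p$. The choice $p=|\ln\delta|$ yields $F'(1-2\delta)\le C|\ln\delta|^{1/2}$, which contradicts [H4](b) if $\delta$ is small in terms of $L$. The minimum is treated in the same way.

(iv) We have $\norm{\Delta u}^2\le(\nabla\mu[u],\nabla u)+\theta_0\norm{\nabla u}^2$ and $\norm{\nabla u}^2=-(u,\Delta u)\le|\Omega|^{1/2}\norm{\Delta u}$.
\end{proof}

The next lemma underlies all our results for large times. It does not require $u$ to be admissible.

\begin{lemma}\label{small-flux}
For every $K>0$ and $m\in[0,1)$ there are $\eta,\delta>0$ with the following property. If $u\in H^2_N$ satisfies $|u|\le1$, $\norm u_{H^2}\le K$ and $|\overline u|\le m$, and has a flux $\J$ with $\norm\J\le\eta$, then $|u|\le1-\delta$ in $\overline\Omega$.
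\end{lemma}

\begin{proof}
\textbf{Step 1. Compactness.} Otherwise, there are functions $u_n$ obeying the same bounds, with fluxes $\J_n\to0$ in $L^2$ and $\norm{u_n}_\infty\to1$. Along a subsequence, $u_n\to u$ weakly in $H^2$ and uniformly in $\overline\Omega$. Thus $\norm u_\infty=1$ and $|\overline u|\le m$. Since $\Omega$ is connected, $P_u$ is not empty. In $L^2_{\rm loc}(P_u)$ we have
\[
\mu[u_n]\rightharpoonup\mu[u],\qquad\nabla\mu[u_n]=\J_n/b(u_n)\to0.
\]
Therefore, fixing a connected component $U$ of $P_u$, there is $c\in\R$ such that
\begin{equation}\label{component}
-\Delta u+\Psi'(u)=c\quad\text{a.e.\ in }U.
\end{equation}

\textbf{Step 2. The gradient near a pure phase.} Since $u\le1$ and $\partial_{\n}u=0$, for $\sigma>0$ we have
\begin{equation}\label{contact}
\frac1\sigma\int_{\{u>1-2\sigma\}}|\nabla u|^2\,\d x=-\frac1\sigma\int_\Omega\Delta u\,(u-1+2\sigma)_+\,\d x\le2\int_{\{u>1-2\sigma\}}|\Delta u|\,\d x.
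\end{equation}
The right-hand side tends to zero with $\sigma$, because $\Delta u=0$ a.e.\ on $\{u=1\}$.

\textbf{Step 3. A maximum principle in $U$.} Choose $k\in(0,1)$ such that $\Psi'\ge c+1$ on $[k,1)$, and set
\[
g_\sigma(s)=\min\big\{(s-k)_+,\ \sigma^{-1}(1-\sigma-s)_+\big\},\qquad s\in[-1,1].
\]
This Lipschitz function vanishes near $\pm1$, equals $(s-k)_+$ for $s\le1-2\sigma$, and satisfies $g_\sigma'\ge-\sigma^{-1}\chi_{(1-2\sigma,1)}$. Since $|u|=1$ on $\partial U\cap\Omega$, the function $g_\sigma(u)$ vanishes near $\partial U\cap\Omega$. Hence $\chi_Ug_\sigma(u)\in H^1(\Omega)$. Using it as a test function in \eqref{component}, we find
\[
\int_Ug_\sigma(u)\,\d x\le\int_U(\Psi'(u)-c)g_\sigma(u)\,\d x=-\int_Ug_\sigma'(u)|\nabla u|^2\,\d x\le\frac1\sigma\int_{\{u>1-2\sigma\}}|\nabla u|^2\,\d x.
\]
By \eqref{contact}, the limit $\sigma\to0$ gives $u\le k$ in $U$. Symmetrically, $u\ge-k'$ in $U$ for some $k'<1$. By continuity, $\partial U\cap\Omega$ is empty. Thus $U=\Omega$ and $\norm u_\infty<1$, a contradiction.
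\end{proof}

\section{Degenerate mobility: well-posedness and separation}

This section contains the proof of Theorem \ref{th-main}. Constants may depend on $\ve$.

\subsection{Preliminary estimates}
Let $(\vphi,\J)$ be a weak solution of size at most $R$. Lemma \ref{ell}(i) gives
\begin{equation}\label{bounds}
\norm{\vphi(t)}_{H^2}+\norm{F'(\vphi(t))}\le K_R,\qquad|\overline{\vphi(t)}|\le m_R<1.
\end{equation}
For the second bound, note that by the first one there is $k_R<1$ such that $|\{|\vphi(t)|>k_R\}|\le|\Omega|/2$. From Lemma \ref{ell}(ii) and \eqref{weak} we obtain
\[
\norm{\vphi(t)-\vphi(s)}_{H^1}\le C\norm{w(t)-w(s)}_{(H^1)'}\le C\int_s^t\norm\J\,\d r.
\]
Together with \eqref{agmon}, this yields
\begin{equation}\label{time}
\norm{\pt\vphi}_{H^1}\le C\norm\J\quad\text{a.e.},\qquad\norm{\vphi(t)-\vphi(s)}_\infty\le C_R|t-s|^{1/4}.
\end{equation}
These constants do not depend on $b$.

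We always take the continuous representative of $\vphi$. It is weakly continuous in $H^2$, while $w$ is weakly continuous in $L^2$. By Fatou's lemma, for \emph{every} $t\ge0$ the function $\vphi(t)$ is admissible and obeys \eqref{bounds}. Consequently $F'(\vphi)$ is weakly continuous in $L^2$, and $w(t)=\vphi(t)+\ve\mu[\vphi(t)]$ for every $t$. Lemma \ref{ell}(ii) then shows that $\vphi(0)=\vphi_0$.

Suppose that $\vphi(t)$ is separated for all $t$ in a compact interval $I$. Then $b(\vphi)$ has a positive lower bound there, so $\mu,w\in L^2(I;H^1)$. Equation \eqref{weak} becomes
\begin{equation}\label{eq-w}
\ve\langle\pt w,v\rangle+(b(\vphi)\nabla w,\nabla v)=(b(\vphi)\nabla\vphi,\nabla v)=(g,v),\qquad g:=-b(\vphi)\Delta\vphi-b'(\vphi)|\nabla\vphi|^2.
\end{equation}

\subsection{Proof of Theorem \ref{th-main}, Part (A)}
For $\lambda\in(0,1)$, let $(\vphi_\lambda,\J_\lambda)$ be given by Theorem \ref{known}(i) for the mobility $b+\lambda$. It satisfies \eqref{energy} with $b_M+\lambda$ in place of $b_M$. Hence its size is bounded, and \eqref{bounds}--\eqref{time} hold uniformly in $\lambda$.

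Along a sequence $\lambda\to0$, we have $\vphi_\lambda\to\vphi$ uniformly on each $\overline\Omega\times[0,T]$, and $\J_\lambda\rightharpoonup\J$ in $L^2(\Omega\times(0,\infty))$. For every $t$, $\vphi_\lambda(t)\rightharpoonup\vphi(t)$ in $H^2$, and $\vphi(t)$ is admissible by Fatou's lemma. Thus $F'(\vphi_\lambda(t))\to F'(\vphi(t))$ a.e.\ and weakly in $L^2$, so $\mu[\vphi_\lambda(t)]\rightharpoonup\mu[\vphi(t)]$ in $L^2$. We can therefore pass to the limit in \eqref{weak}, in the initial condition and in the energy inequality.

On compact subsets of the open set $Q=\{(x,t)\in\Omega\times(0,\infty):|\vphi(x,t)|<1\}$,
\[
\nabla\mu[\vphi_\lambda]=\frac{\J_\lambda}{b(\vphi_\lambda)+\lambda}\rightharpoonup\frac\J{b(\vphi)}\quad\text{in }L^2.
\]
Covering $Q$ by countably many cylinders compactly contained in it, we conclude that $\J(t)$ is a flux of $\vphi(t)$ for a.e.\ $t$. \qed

\subsection{Proof of Theorem \ref{th-main}, Part (B)}
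We first consider bounded time intervals.

\begin{lemma}\label{no-contact}
For all $\delta_0,R,T>0$ there is $\delta=\delta(\delta_0,R,T)>0$ such that every weak solution of size at most $R$ with $|\vphi(t_0)|\le1-\delta_0$ satisfies $|\vphi|\le1-\delta$ in $\overline\Omega\times[t_0,t_0+T]$.
\end{lemma}

\begin{proof}
We may take $t_0=0$. Below, $C$ depends on $\delta_0,R,T$, but not on $p$ or on the time $t_1$ introduced in Step 1.

\textbf{Step 1. Short times.} By \eqref{time}, there is $\tau\in(0,T)$, depending only on $\delta_0,R,T$, such that $|\vphi|\le1-\delta_0/2$ on $[0,\tau]$. Since $\nabla\vphi$ is bounded in $L^\infty(0,\infty;L^6)$, Lemma \ref{DG} applied to \eqref{eq-w} gives
\[
\norm{w(\tau)}_\infty\le C.
\]
Let $t_1\in(\tau,T]$ be any time such that $\vphi(t)$ is separated for all $t\in[0,t_1]$. It suffices to prove that $|\vphi|\le1-\delta$ on $[\tau,t_1]$ with $\delta$ independent of $t_1$. Indeed, by continuity there is then no first time in $[0,T]$ at which $\norm{\vphi(t)}_\infty=1$.

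\textbf{Step 2. Estimates in $L^p$.} By Lemma \ref{DG}, $w$ is bounded on $\Omega\times[\tau,t_1]$. We use this only to justify the choice $v=|w|^{p-2}w$ in \eqref{eq-w}, for $2\le p<\infty$. We obtain
\begin{align*}
\frac\ve p\ddt\norm w_p^p&=(p-1)\int_\Omega b(\vphi)|w|^{p-2}\big(\nabla\vphi\cdot\nabla w-|\nabla w|^2\big)\,\d x\\
&\le\frac{(p-1)b_M}4\norm w_p^{p-2}\norm{\nabla\vphi}_p^2.
\end{align*}
No positive lower bound on $b$ has been used. Hence
\begin{equation}\label{Lp}
\norm{w(t)}_p^2\le\norm{w(\tau)}_p^2+\frac{p\,b_M}{2\ve}\int_\tau^t\norm{\nabla\vphi}_p^2\,\d s,\qquad t\in[\tau,t_1].
\end{equation}
For $p=6$, this and \eqref{bounds} give $\norm{w(t)}_6\le C$. By Lemma \ref{ell}(i), $\norm{\vphi(t)}_{W^{2,6}}\le C$, and so $\norm{\nabla\vphi(t)}_\infty\le C$. Returning to \eqref{Lp}, we find
\begin{equation}\label{sqrtp}
\norm{w(t)}_p\le C\sqrt p\qquad\forall\,p\in[2,\infty),\ t\in[\tau,t_1].
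\end{equation}

\textbf{Step 3. Conclusion.} Under [H4](b), the claim follows from \eqref{sqrtp} and Lemma \ref{ell}(iii). Under [H4](a), the gradient bound and Lemma \ref{ell}(i) give $\norm g_p\le C(1+\norm w_p)$. Using the last form of the right-hand side of \eqref{eq-w}, we deduce that
\[
\frac\ve p\ddt\norm w_p^p\le\norm g_p\norm w_p^{p-1}\le C(1+\norm w_p)\norm w_p^{p-1}.
\]
Gr\"onwall's lemma bounds $\norm{w(t)}_p$ independently of $p$. Thus $\norm{w(t)}_\infty\le C$, and $\norm{F'(\vphi(t))}_\infty\le C$ by Lemma \ref{ell}(i). The claim follows from [H2].
\end{proof}

Let $\eta,\delta_1$ be given by Lemma \ref{small-flux} for the constants $K_R,m_R$ of \eqref{bounds}, and set
\[
T_R=1+R^2/\eta^2.
\]
The set $\{t:\norm{\J(t)}>\eta\}$ has measure at most $R^2/\eta^2$. Hence, for every $t\ge T_R$, there is $s\in(t-T_R,t)$ such that $\J(s)$ is a flux of $\vphi(s)$ and $\norm{\J(s)}\le\eta$. Lemma \ref{small-flux} gives $|\vphi(s)|\le1-\delta_1$, and Lemma \ref{no-contact} then gives
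\[
|\vphi(t)|\le1-\delta_R,\qquad\delta_R:=\delta(\delta_1,R,T_R).
\]
This is the first assertion of (B). The second one holds with $\delta=\min\{\delta_R,\delta(\delta_0,R,T_R)\}$. \qed

\subsection{Proof of Theorem \ref{th-main}, Part (C)}
Let $\vphi_0$ be separated. By (B), any two weak solutions take values in a common interval $[-1+\delta,1-\delta]$ for all $t\ge0$. Choose $\widetilde b\in C^1([-1,1])$, positive on $[-1,1]$, which agrees with $b$ on that interval. Both solutions solve the problem with mobility $\widetilde b$. By \eqref{time} and the identity $\nabla\mu=\J/b(\vphi)$, they lie in the class of Theorem \ref{known}(i). Theorem \ref{known}(ii) shows that they coincide, and gives \eqref{strong} with $\tau=0$ if $\mu_0\in H^1$.

For a general weak solution and $\tau>T_*$, we apply this result starting from a time $s\in(T_*,\tau)$ at which $\mu(s)\in H^1$. \qed

\subsection{Proof of Theorem \ref{th-main}, Part (D)}
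In view of (B) and (C), it is enough to prove the following lemma. It follows the usual \L ojasiewicz--Simon scheme (cf.\ \cite{AW}), with a correction because $\overline\vphi$ is not conserved. We include $\ve=0$ for later use.

\begin{lemma}\label{conv}
Let $F$ be real analytic in $(-1,1)$ and $\ve\in[0,\ve_0)$. Let $\vphi$ solve \eqref{CHe} on $[t_0,\infty)$, with the regularity \eqref{strong} if $\ve>0$, and in the sense of Definition \ref{def-strong} on compact intervals if $\ve=0$. If $|\vphi|\le1-\delta$ and $\mu\in L^\infty(t_0,\infty;H^1)$, then $\vphi(t)$ converges in $H^2$ to an equilibrium.
\end{lemma}

\begin{proof}
The mass $m=\overline\vphi+\ve\overline\mu$ is constant. If $\ve>0$, we define on the separated functions
\[
\mathcal E(u)=E(u)+\frac{|\Omega|}{2\ve}(m-\overline u)^2,\qquad\mathcal M(u)=\mu[u]-\frac{m-\overline u}\ve.
\]
If $\ve=0$, we take $\mathcal E=E$ and $\mathcal M(u)=\mu[u]-\overline{\mu[u]}$ on the separated functions with mean $m$. In both cases $\mathcal M$ is the $L^2$ gradient of $\mathcal E$. It is analytic, and its derivative is a compact perturbation of the Neumann Laplacian. Thus Lemma \ref{LS} applies with $X=H^2_N$ and $Y=L^2$, or, if $\ve=0$, with their zero-mean subspaces after translation by $m$.

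Along the solution, $\mathcal M(\vphi)=\mu-\overline\mu$. Setting $e(t)=E_\ve(\vphi(t))$, we have
\begin{equation}\label{e}
e=\mathcal E(\vphi)+\frac\ve2\norm{\mu-\overline\mu}^2,\qquad e'=-\int_\Omega b(\vphi)|\nabla\mu|^2\,\d x\le-c\norm{\nabla\mu}^2,\qquad\norm{\pt\vphi}_{(H^1)'}\le C\norm{\nabla\mu}.
\end{equation}
For $\ve>0$ the last bound comes from \eqref{time}. Hence $e$ decreases to a limit $e_\infty$, and $\nabla\mu\in L^2(t_0,\infty;L^2)$.

The orbit is bounded in $H^3$, so its $\omega$-limit set in $H^2$ is nonempty and compact. Suppose that $\vphi(t_n)\to u_*$ with $t_n\to\infty$. Choose $s_n\in(t_n,t_n+1)$ with $\norm{\nabla\mu(s_n)}\to0$. By \eqref{e} and compactness, $\vphi(s_n)\to u_*$ in $H^2$. Therefore $\mathcal M(u_*)=0$ and $\mathcal E(u_*)=e_\infty$.

We cover the $\omega$-limit set by finitely many neighborhoods from Lemma \ref{LS}. Since $\norm{\nabla\mu}$ is bounded, the first identity in \eqref{e} and Poincar\'e's inequality provide $\gamma\in(0,\frac12]$ such that
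\[
(e(t)-e_\infty)^{1-\gamma}\le C\norm{\nabla\mu(t)}\quad\text{for large }t.
\]
If $e$ reaches $e_\infty$, the solution is stationary from then on. Otherwise, $-\ddt(e-e_\infty)^\gamma\ge c\norm{\nabla\mu}$ for large $t$. In both cases $\pt\vphi\in L^1(t_0,\infty;(H^1)')$, so the $\omega$-limit set is a single point.
\end{proof}

\section{A positive waiting time}

\textbf{Proof of Theorem \ref{th-wait}.} Suppose that $T_*=0$. Then $\vphi(t)$ is separated for all $t>0$, and \eqref{eq-w} holds a.e.\ in $(0,\infty)$. Since $E(\vphi(t))\to E(\vphi_0)$, inequality \eqref{energy} gives $\limsup_{t\to0}\norm{\mu(t)}\le\norm{\mu_0}$. By weak continuity, $w(t)\to w(0)$ strongly in $L^2$.

Set $u=1-\vphi$ and $B_r=B_r(x_0)$, and fix $\beta\in(2,\alpha)$. We claim that there is $r_0\in(0,1)$ such that, for all $r\le r_0$ and $T\le1$,
\begin{equation}\label{claim}
u\le r^\beta\ \text{ in }B_r\times[0,T]\qquad\Longrightarrow\qquad u\le(r/2)^\beta\ \text{ in }B_{r/2}\times[0,T].
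\end{equation}
We take $r_0$ so small that the assumptions on $\vphi_0$ hold in $B_{r_0}\Subset\Omega$. Since $u(0)\le r_0^\alpha<r_0^\beta$ in $B_{r_0}$, the hypothesis in \eqref{claim} holds for $r=r_0$ and some $T>0$. Iteration then gives $\vphi(x_0,t)=1$ on $[0,T]$, a contradiction.

It remains to prove \eqref{claim}. In what follows, $r$ is small and the constants do not depend on $r$ or $T$.

\smallskip
\textbf{Step 1. A lower bound for $w$.} In $B_r\times(0,T)$ we have $\vphi\ge0$, hence $b'(\vphi)\le0$. Since $b\Psi'$ is bounded,
\[
g\ge-b(\vphi)\Delta\vphi=b(\vphi)\Big(\frac{w-\vphi}\ve-\Psi'(\vphi)\Big)\ge\frac{b(\vphi)w}\ve-C_0.
\]
Also, $w(0)\ge\ve F'(1-r^\alpha)-C_1$ in $B_r$. Define
\[
k(t)=\ve F'(1-r^\alpha)-C_1-C_0t/\ve,\qquad z=(k(t)-w)_+.
\]
For $t\le1$ we have $0\le k(t)\le C|\ln r|$. Thus $w\ge-z$ and $\norm{z(t)}_{L^2(B_r)}\le C$. As $0\le b\le1$, equation \eqref{eq-w} gives, in the weak sense in $B_r\times(0,T)$,
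\[
\ve\pt(k-w)-\div\big(b(\vphi)\nabla(k-w)\big)=-C_0-g\le z/\ve.
\]
Fix an integer $n$ with $n(\beta-2)\ge2\alpha$. Take $\zeta\in C_c^\infty(B_r)$ with $0\le\zeta\le1$, $\zeta=1$ in $B_{3r/4}$ and $|\nabla\zeta|\le C/r$. We test by $z\zeta^{2n}$, and use Young's inequality and the bound $b(\vphi)\le2r^\beta$. For $Y=\int_\Omega z^2\zeta^{2n}\,\d x$, this gives
\[
Y'\le CY+Cr^{\beta-2}\int_{B_r}z^2\zeta^{2n-2}\,\d x\le CY+Cr^{n(\beta-2)}.
\]
The last step uses $a\zeta^{2n-2}\le\zeta^{2n}+a^n$ with $a=r^{\beta-2}$. Since $Y(t)\to0$ as $t\to0$, we infer that
\begin{equation}\label{z-small}
\norm{z(t)}_{L^2(B_{3r/4})}\le Cr^\alpha,\qquad t\in[0,T].
\end{equation}

\textbf{Step 2. An upper bound for $u$.} Fix $t\in[0,T]$, and let $h\in H^2\cap H_0^1$ solve $-\Delta h=\ve^{-1}z\chi_{B_{3r/4}}$ in $\Omega$. By \eqref{z-small}, $0\le h\le Cr^\alpha$. Put $\sigma=\frac12(r/2)^\beta$. In $B_r$ we have
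\[
\Delta u=\mu-\Psi'(\vphi)\ge\frac{k-z-1}\ve-F'(1-u).
\]
Therefore, a.e.\ in $B_{3r/4}\cap\{u>\sigma\}$,
\[
\Delta(u-h)\ge F'(1-r^\alpha)-F'(1-\sigma)-C\ge\frac\theta2\ln\frac\sigma{r^\alpha}-C\ge1,
\]
because $\beta<\alpha$. We now use the comparison function from the non-degeneracy lemma for the obstacle problem \cite{Caf}. For $y\in B_{r/2}$, let
\[
q(x)=u(x)-h(x)-\sigma-\frac{|x-y|^2}{2d},\qquad x\in B_{r/4}(y).
\]
Then $\Delta q\ge0$ a.e.\ on $\{q>0\}$. On $\partial B_{r/4}(y)$ we have $q\le r^\beta-r^2/(32d)<0$, because $\beta>2$. Testing by $q_+$ shows that $q\le0$. At $x=y$, this gives $u(y,t)\le\sigma+Cr^\alpha\le(r/2)^\beta$, which proves \eqref{claim}. \qed

\section{Rate of convergence to the Cahn--Hilliard model}

In this section $\vphi_0$ is separated, $\mu_0\in H^1$, and constants are independent of $\ve$. By Theorem \ref{th-main}, $\vphi^\ve$ is separated at all times and satisfies \eqref{energy}, as well as \eqref{strong} with $\tau=0$. In particular, $\mu^\ve\in C([0,\infty);H^1)$.

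\subsection{Uniform estimates}
We differentiate the dissipation, as in \cite{CGGG} and \cite[Section 6]{CGGGR}. Set
\[
\mathcal B=\int_\Omega b(\vphi^\ve)|\nabla\mu^\ve|^2\,\d x,\qquad\mathcal D=\big(\ve\norm{\pt\mu^\ve}^2+\norm{\pt\vphi^\ve}_{H^1}^2\big)^{1/2}.
\]

\begin{lemma}\label{unif}
Suppose that
\begin{equation}\label{boot}
|\vphi^\ve|\le1-\delta\quad\text{and}\quad\norm{\nabla\mu^\ve}\le\Lambda\qquad\text{on }[0,T].
\end{equation}
Then there is $C=C(\delta,\Lambda)$ such that
\begin{equation}\label{B}
\mathcal B'+\mathcal D^2\le C\mathcal B\quad\text{a.e.\ in }(0,T).
\end{equation}
If \eqref{boot} holds for all small $\ve$, then a subsequence of $\vphi^\ve$ converges uniformly to a separated strong solution of \eqref{CH} on $[0,T]$, which obeys the same bounds.
\end{lemma}

\begin{proof}
We drop the superscript $\ve$. By Lemma \ref{ell}(iv), $\norm\vphi_{H^2}\le C$. Mollification of $\mu$ in time, which is allowed by \eqref{strong}, justifies the identity
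\[
\mathcal B'+2\ve\norm{\pt\mu}^2+2(\pt\vphi,\pt\mu)=\int_\Omega b'(\vphi)\pt\vphi|\nabla\mu|^2\,\d x.
\]
Differentiating the equation for $\mu$ gives $(\pt\vphi,\pt\mu)\ge\norm{\nabla\pt\vphi}^2-\theta_0\norm{\pt\vphi}^2$. In particular,
\[
c_0\norm{\pt\vphi}^2\le(\pt w,\pt\vphi)=-(b(\vphi)\nabla\mu,\nabla\pt\vphi)\le C\mathcal D\norm{\nabla\mu}.
\]
It follows that
\begin{equation}\label{B1}
\mathcal B'+2\mathcal D^2\le C\mathcal D\norm{\nabla\mu}+C\mathcal D\norm{\nabla\mu}_{12/5}^2.
\end{equation}
From $b(\vphi)\Delta\mu=\pt w-b'(\vphi)\nabla\vphi\cdot\nabla\mu$ we obtain
\[
\norm{\nabla\mu}_{H^1}\le C\norm{\Delta\mu}\le C\mathcal D+C\norm{\nabla\mu}_3\le C\mathcal D+C\norm{\nabla\mu}^{1/2}\norm{\nabla\mu}_{H^1}^{1/2},
\]
and hence
\begin{equation}\label{muH2}
\norm{\nabla\mu}_{H^1}\le C(\mathcal D+\norm{\nabla\mu}).
\end{equation}
Now $\norm{\nabla\mu}_{12/5}^2\le C\norm{\nabla\mu}^{3/2}\norm{\nabla\mu}_{H^1}^{1/2}$ and $\norm{\nabla\mu}\le\Lambda$. Thus the right-hand side of \eqref{B1} is at most
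\[
C\mathcal D\norm{\nabla\mu}+C\mathcal D^{3/2}\norm{\nabla\mu}^{1/2}\le\mathcal D^2+C\norm{\nabla\mu}^2,
\]
which proves \eqref{B}.

For the last assertion, note that $\overline{\mu^\ve}=\overline{\Psi'(\vphi^\ve)}$ is bounded. By \eqref{B} and \eqref{muH2}, $\vphi^\ve$ is bounded in $L^\infty(0,T;H^2_N)\cap H^1(0,T;H^1)$, $\mu^\ve$ is bounded in $L^\infty(0,T;H^1)\cap L^2(0,T;H^2_N)$, and $\ve\pt\mu^\ve\to0$ in $L^2(0,T;L^2)$. By \eqref{agmon} and the Arzel\`a--Ascoli theorem, a subsequence of $\vphi^\ve$ converges uniformly. We can then pass to the limit in \eqref{CHe}.
\end{proof}

\subsection{Proof of Theorem \ref{th-rate}, Part (A)}
Local existence results of this kind go back to \cite{BB}; here it follows from Lemma \ref{unif}. Let $|\vphi_0|\le1-2\delta$, and set $b_\delta=\min_{|s|\le1-\delta}b(s)$ and $\Lambda^2=1+2\mathcal B(0)/b_\delta$. As long as \eqref{boot} holds and $t\le1$, \eqref{B} and \eqref{agmon} give
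\[
\norm{\nabla\mu^\ve(t)}^2\le e^{Ct}\mathcal B(0)/b_\delta,\qquad\norm{\vphi^\ve(t)-\vphi_0}_\infty\le Ct^{1/4}.
\]
By continuity, \eqref{boot} holds on an interval $[0,T]$ independent of $\ve$, and Lemma \ref{unif} applies.

In the two-dimensional case of the statement, $\mu^\ve$ is bounded in $L^\infty(0,\infty;H^1)$ by Theorem \ref{known}(iii). Since $\norm v_p\le C\sqrt p\,\norm v_{H^1}$ for $d=2$, Lemma \ref{ell}(iii) gives \eqref{boot} for every $T$. \qed

\subsection{Proof of Theorem \ref{th-rate}, Part (B)}
Set $\Phi=\vphi^\ve-\psi$, $M=\mu^\ve-\nu$ and $W=\Phi+\ve M$. These functions vanish at $t=0$ and satisfy, for all $v\in H^1$,
\begin{align}
\langle\pt W,v\rangle+(b(\vphi^\ve)\nabla M,\nabla v)&=-\big((b(\vphi^\ve)-b(\psi))\nabla\nu,\nabla v\big)-\ve\langle\pt\nu,v\rangle,\label{diff1}\\
M&=-\Delta\Phi+\Psi'(\vphi^\ve)-\Psi'(\psi).\label{diff2}
\end{align}
Let $|\psi|\le1-2\delta$, and let $T_\ve\in(0,T]$ be the largest time such that $\norm\Phi_\infty\le\delta$ on $[0,T_\ve]$. On this interval both phase fields take values in $[-1+\delta,1-\delta]$, where $1/b$, $b'$, $\Psi''$ and $\Psi'''$ are bounded. With $\kappa=(1+\theta_0)/c_0^2$, define
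\[
\mathcal R=\frac12\norm{\nabla\Phi}^2+\int_\Omega\big(\Psi(\vphi^\ve)-\Psi(\psi)-\Psi'(\psi)\Phi\big)\,\d x+\frac\ve2\norm M^2+\frac\kappa2\norm W^2.
\]
Lemma \ref{ell}(ii) gives $\norm W\ge c_0\norm\Phi$. Since $\Psi''\ge-\theta_0$, it follows that
\[
\mathcal R\ge\frac12\norm\Phi_{H^1}^2+\frac\ve2\norm M^2.
\]

We take $v=M+\kappa W=(1+\kappa\ve)M+\kappa\Phi$ in \eqref{diff1}. By \eqref{diff2}, $|\overline M|\le C\norm\Phi$, so that $\norm v_{H^1}\le C(\norm{\nabla M}+\norm\Phi_{H^1})$. Also by \eqref{diff2},
\[
\langle\pt W,v\rangle=\mathcal R'-\int_\Omega\big(\Psi'(\vphi^\ve)-\Psi'(\psi)-\Psi''(\psi)\Phi\big)\pt\psi\,\d x\ge\mathcal R'-C\norm{\pt\psi}\norm\Phi_4^2.
\]
Moreover, $(b(\vphi^\ve)\nabla M,\nabla v)\ge c\norm{\nabla M}^2-C\norm{\nabla\Phi}^2$, while the right-hand side of \eqref{diff1} is bounded by
\[
\big(C\norm\Phi_6\norm{\nabla\nu}_3+\ve\norm{\pt\nu}_{(H^1)'}\big)\norm v_{H^1}.
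\]
Young's inequality yields
\[
\mathcal R'+c\norm M_{H^1}^2\le C\big(1+\norm{\pt\psi}+\norm{\nabla\nu}_3^2\big)\mathcal R+C\ve^2\norm{\pt\nu}_{(H^1)'}^2.
\]
The coefficient of $\mathcal R$ is integrable on $(0,T)$, and $\mathcal R(0)=0$. By Gr\"onwall's lemma,
\begin{equation}\label{error}
\sup_{[0,T_\ve]}\big(\norm\Phi_{H^1}^2+\ve\norm M^2\big)+\int_0^{T_\ve}\norm M_{H^1}^2\,\d t\le C\ve^2\norm{\pt\nu}_{L^2(0,T;(H^1)')}^2.
\end{equation}

From \eqref{diff2} and \eqref{error} we get $\norm\Phi_{H^2}\le C(\norm M+\norm\Phi)\le C\sqrt\ve$. Hence $\norm\Phi_\infty\le C\ve^{3/4}$ on $[0,T_\ve]$ by \eqref{agmon}, and so $T_\ve=T$ for small $\ve$. Finally, since $\nabla\psi$ is bounded, $\norm{\Psi'(\vphi^\ve)-\Psi'(\psi)}_{H^1}\le C\norm\Phi_{H^1}$. Thus $\norm\Phi_{H^3}\le C(\norm M_{H^1}+\norm\Phi_{H^1})$, and (B) follows from \eqref{error}. \qed

\subsection{Proof of Theorem \ref{th-rate}, Part (C)}
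If $\pt\nu\equiv0$, then $\Phi=0$ by \eqref{error}. Suppose now that $\Phi/\ve\to0$ in $L^2(0,T;(H^1)')$ along a sequence $\ve\to0$. By (B) and interpolation, $\Phi/\ve\to0$ in $L^2(0,T;H^2)$. By \eqref{diff2} and (B), $M/\ve\to0$ strongly in $L^2(0,T;L^2)$ and weakly in $L^2(0,T;H^1)$. In addition, $b(\vphi^\ve)\to b(\psi)$ uniformly. Dividing \eqref{diff1} by $\ve$ and passing to the limit in the sense of distributions, we obtain $\pt\nu\equiv0$. \qed

\begin{remark}
The lower bound in {\rm(C)} holds, for instance, when $\vphi_0$ is not constant and its range lies in an interval where $\Psi''>0$. Indeed, $\pt\nu\equiv0$ would imply $\norm{\nabla\pt\psi}^2+(\Psi''(\psi)\pt\psi,\pt\psi)=0$. Then $\psi$ would be stationary for small times, and $\mu_0$ would be constant. This contradicts $(\nabla\mu_0,\nabla\vphi_0)\ge\norm{\Delta\vphi_0}^2>0$.
\end{remark}

\section{The classical equation with degenerate mobility}

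We assume \eqref{compat} and fix an Elliott--Garcke solution $(\vphi,\J)$. We write $P=P_{\vphi(t)}$ and $G=F/\theta$, so that $G''=1/b\ge1$. Taking $\bm\xi=\bm\zeta/b(\vphi)$ in \eqref{EG2}, with $\bm\zeta\in C_c^\infty(P;\R^d)$, shows that $\J(t)$ is a flux of $\vphi(t)$ for a.e.\ $t$.

\subsection{The entropy inequality}
In \cite{EG} the entropy estimate is derived for approximate solutions. We show that it follows from Definition \ref{def-EG} alone.

\begin{lemma}\label{entropy}
For every $t>0$,
\[
\int_\Omega G(\vphi(t))\,\d x+\int_0^t\Big(\norm{\Delta\vphi}^2+\int_P\Psi''(\vphi)|\nabla\vphi|^2\,\d x\Big)\d s\le\int_\Omega G(\vphi_0)\,\d x.
\]
\end{lemma}

\begin{proof}
For small $\sigma>0$, choose $h_\sigma\in C_c^\infty(-1,1)$ with $0\le h_\sigma\le1$, $h_\sigma(s)=1$ for $|s|\le1-2\sigma$, and $|h_\sigma'|\le C/\sigma$. Define $G_\sigma$ by $G_\sigma''=h_\sigma/b$ and $G_\sigma(0)=G_\sigma'(0)=0$. Then $0\le G_\sigma\le G$ and $G_\sigma\to G$ pointwise on $[-1,1]$.

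For a.e.\ time, the field $\bm\xi=\nabla G_\sigma'(\vphi)$ belongs to $H^1$ and satisfies $\bm\xi\cdot\n=0$. The chain rule and \eqref{EG1}--\eqref{EG2} give
\begin{equation}\label{ent-s}
\ddt\int_\Omega G_\sigma(\vphi)\,\d x+\int_Ph_\sigma(\vphi)\big(|\Delta\vphi|^2+\Psi''(\vphi)|\nabla\vphi|^2\big)\,\d x=-\int_\Omega h_\sigma'(\vphi)|\nabla\vphi|^2\Delta\vphi\,\d x.
\end{equation}
We control the right-hand side by a localized form of the Lions--Villani inequality \cite{LV}. Let $A_\sigma^\pm=\{1-2\sigma<\pm\vphi<1\}$. Since $\partial_{\n}\vphi=0$,
\[
\int_{A_\sigma^+}|\nabla\vphi|^4\,\d x=-\int_\Omega(\vphi-1+2\sigma)_+\,\div(|\nabla\vphi|^2\nabla\vphi)\,\d x\le C\sigma\int_{A_\sigma^+}|\nabla\vphi|^2|D^2\vphi|\,\d x.
\]
Hence $\norm{\nabla\vphi}_{L^4(A_\sigma^+)}^2\le C\sigma\norm{D^2\vphi}_{L^2(A_\sigma^+)}$, and the same holds on $A_\sigma^-$. The time integral of the right-hand side of \eqref{ent-s} is therefore bounded in absolute value by
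\[
C\int_0^t\int_{\{1-2\sigma<|\vphi|<1\}}|D^2\vphi|^2\,\d x\,\d s,
\]
which tends to zero by dominated convergence. We integrate \eqref{ent-s} in time and apply Fatou's lemma, recalling that $\Psi''\ge-\theta_0$ and that $\Delta\vphi=0$ a.e.\ outside $P$.
\end{proof}

\subsection{Proof of Theorem \ref{th-CH}, Part (A)}
Let $\Phi=\vphi-\psi$, and consider the relative entropy
\[
H=\int_\Omega\big(G(\vphi)-G(\psi)-G'(\psi)\Phi\big)\,\d x\ge\frac12\norm\Phi^2.
\]
We introduce
\[
\rho=\frac{b(\vphi)}{b(\psi)},\qquad q=\rho-1-\frac{b'(\psi)}{b(\psi)}\Phi,\qquad\mathbf Z=\nabla\vphi-\rho\nabla\psi=\nabla\Phi-(\rho-1)\nabla\psi.
\]
For a.e.\ time, $\mathbf Z\in H^1$ and $\mathbf Z\cdot\n=0$. Moreover, $\mathbf Z=0$ a.e.\ outside $P$, where both $\nabla\vphi$ and $\rho$ vanish.

The range of $\psi$ is compact in $(-1,1)$, and $b\in C^1([-1,1])\cap C^2(-1,1)$. Hence $|b'(\vphi)-b'(\psi)|\le C|\Phi|$. As $\nabla\psi$ is bounded, we obtain
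\begin{equation}\label{rho}
|q|\le C\Phi^2,\qquad\norm{\rho-1}_{H^1}\le C\norm\Phi_{H^1}.
\end{equation}

The regularity of $\psi$ justifies the product rule
\[
\ddt\int_\Omega\big(G(\psi)+G'(\psi)\Phi\big)\,\d x=\langle\pt\vphi,G'(\psi)\rangle+\big(\pt\psi,\Phi/b(\psi)\big).
\]
By \eqref{EG1} and \eqref{EG2} with $\bm\xi=\nabla\psi/b(\psi)$,
\[
-\langle\pt\vphi,G'(\psi)\rangle=\big(\Delta\vphi,\div(\rho\nabla\psi)\big)+\int_P\Psi''(\vphi)\nabla\vphi\cdot\rho\nabla\psi\,\d x.
\]
Since $b(\psi)\nabla(\Phi/b(\psi))=\mathbf Z+q\nabla\psi$, the equation for $\psi$ gives
\[
-\big(\pt\psi,\Phi/b(\psi)\big)=(\nabla\nu,\mathbf Z+q\nabla\psi)=(\Delta\psi,\div\mathbf Z)+(\Psi''(\psi)\nabla\psi,\mathbf Z)+(\nabla\nu,q\nabla\psi).
\]
Finally, the relation $bF''=\theta$ implies that
\[
\Psi''(\vphi)\nabla\vphi-\Psi''(\psi)\nabla\psi=\frac{\theta\,\mathbf Z}{b(\vphi)}-\theta_0\nabla\Phi\quad\text{in }P.
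\]
We combine these identities with Lemma \ref{entropy}. As $H(0)=0$, the result is
\begin{equation}\label{H}
H(t)\le\int_0^t\Big(-(\Delta\Phi,\div\mathbf Z)-\theta\int_P\frac{|\mathbf Z|^2}{b(\vphi)}\,\d x+\theta_0(\nabla\Phi,\mathbf Z)+(\nabla\nu,q\nabla\psi)\Big)\d s.
\end{equation}

By \eqref{rho},
\begin{gather*}
\norm{\div\mathbf Z-\Delta\Phi}\le\norm{\nabla\rho}\norm{\nabla\psi}_\infty+\norm{\rho-1}_3\norm{\Delta\psi}_6\le C\norm\Phi_{H^1},\\
\norm{\mathbf Z}\le C\norm\Phi_{H^1},\qquad|(\nabla\nu,q\nabla\psi)|\le C\norm{\nabla\nu}\norm\Phi_4^2\le C\norm\Phi_{H^1}^2.
\end{gather*}
Thus the integrand in \eqref{H} is at most $-\frac12\norm{\Delta\Phi}^2+C\norm\Phi_{H^1}^2$. Since $\norm{\nabla\Phi}^2\le\norm\Phi\norm{\Delta\Phi}$, this is bounded by $C\norm\Phi^2\le2CH$. Gr\"onwall's lemma gives $H\equiv0$. \qed

\subsection{Proof of Theorem \ref{th-CH}, Parts (B) and (C)}
Let $m=|\overline{\vphi_0}|<1$. By \eqref{EG1}, the mean value of $\vphi$ is conserved.

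\smallskip
\textbf{Step 1. Strong solutions with small dissipation.} We claim that there are $\eta_*,\delta>0$, depending only on $m$, $\Omega$, $\Psi$ and $b$, with the following property. Every separated $\psi_0$ with $|\overline{\psi_0}|\le m$ and $\norm{\nabla\mu[\psi_0]}\le\eta_*$ is the initial value of a separated strong solution $\psi$ on $[0,2]$ such that
\begin{equation}\label{small-sol}
|\psi|\le1-\delta,\qquad\norm{\nabla\mu[\psi]}\le1.
\end{equation}

Let $\eta,\delta$ be given by Lemma \ref{small-flux} for the constant $K(1)$ of Lemma \ref{ell}(iv) and the mass bound $(1+m)/2$. Set $\Lambda=\min\{1,\eta/b_M\}$. Let $\vphi^\ve$ solve \eqref{CHe} with datum $\psi_0$. By \eqref{energy}, $\ve\norm{\mu^\ve}^2$ is bounded. Since $\overline{\vphi^\ve}+\ve\overline{\mu^\ve}$ is constant, we have $|\overline{\vphi^\ve}|\le(1+m)/2$ for all times, provided $\ve$ is small.

As long as $\norm{\nabla\mu^\ve}\le\Lambda$, we have $\norm{\vphi^\ve}_{H^2}\le K(1)$, and the flux has norm at most $\eta$. Lemma \ref{small-flux} then gives $|\vphi^\ve|\le1-\delta$. Hence \eqref{B} applies, and for such $t\le2$ it yields
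\[
\norm{\nabla\mu^\ve(t)}\le C_*\norm{\nabla\mu[\psi_0]},\qquad C_*=C_*(\delta,\Lambda)\ge1.
\]
Choose $\eta_*=\Lambda/(2C_*)$. By continuity, \eqref{boot} holds on $[0,2]$, and Lemma \ref{unif} proves the claim.

\smallskip
\textbf{Step 2. Selection of times.} The integrals $\int_n^{n+1}\norm\vphi_{H^2}^2\,\d t$ are bounded, and $\int_n^{n+1}\norm\J^2\,\d t\to0$. By Chebyshev's inequality, there are $s_n\in(n,n+1)$ such that $\J(s_n)$ is a flux of $\vphi(s_n)\in H^2_N$ and
\[
\sup_n\norm{\vphi(s_n)}_{H^2}<\infty,\qquad\norm{\J(s_n)}\to0.
\]
By Lemma \ref{small-flux}, there is $\delta'>0$ such that $|\vphi(s_n)|\le1-\delta'$ for large $n$. For these $n$ we have $P_{\vphi(s_n)}=\Omega$, and
\[
\nabla\mu[\vphi(s_n)]=\J(s_n)/b(\vphi(s_n))\to0\quad\text{in }L^2.
\]
Thus there is $N$ such that Step 1 applies to $\psi_0=\vphi(s_n)$ for every $n\ge N$.

\smallskip
\textbf{Step 3. Conclusion.} The translate $(\vphi,\J)(s_n+\cdot)$ is again an Elliott--Garcke solution. By Part (A), it coincides on $[0,2]$ with the solution from Step 1. Hence $\vphi$ is a separated strong solution satisfying \eqref{small-sol} on each interval $[s_n,s_n+2]$, $n\ge N$.

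Since $s_{n+1}<s_n+2$, these intervals overlap and cover $[s_N,\infty)$. The mean $\overline{\mu[\vphi]}=\overline{\Psi'(\vphi)}$ is bounded there, so (B) holds with $T_0=s_N$. Part (C) follows from Lemma \ref{conv} with $\ve=0$. \qed

\end{document}
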